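\documentclass[12pt]{amsart}
\usepackage[a4paper, left=28mm, right=28mm, top=28mm, bottom=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\GL}{GL}
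\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Shafarevich conjecture]{On the Shafarevich conjecture for primitive symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Primitive symplectic varieties are the singular counterparts of irreducible symplectic varieties. We prove the unpolarized Shafarevich conjecture for those of a fixed deformation type. There is no condition on the second Betti number or on the singularities, and good reduction is required only of some smooth birational model. The result was known for smooth varieties with $b_2\geq 5$, under a stronger reduction hypothesis. We also prove a cohomological version.
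\end{abstract}

\maketitle

\section{Introduction}

By the work of Faltings and Zarhin, a number field carries only finitely many abelian varieties of a given dimension with good reduction outside a given finite set of places. Andr\'e \cite{And} proved the corresponding statement for irreducible symplectic varieties with $b_2\geq4$ and a very ample polarization of bounded degree. The polarization was removed by She \cite{She} for K3 surfaces, and by Takamatsu \cite[Theorem 1.1]{Tak} for irreducible symplectic varieties in a fixed deformation class with $b_2\geq 5$. The subsequent paper of Fu, Li, Takamatsu and Zou \cite{FLTZ} also gives the finiteness of birational classes for $b_2=4$, and excludes $b_2=3$. For singular symplectic varieties we know only of a geometric analogue over pointed curves \cite{FLTZ2}.

In this paper, we remove the assumption on $b_2$, allow arbitrary symplectic singularities, and weaken the reduction hypothesis.

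Throughout, $R\subset\C$ is a normal domain of finite type over $\Z$, and $F=\Frac R$. Let $X$ be a primitive symplectic variety over $F$ (Definition \ref{defpsv}), and $\p$ a height $1$ prime of $R$. We say that $X$ has \emph{birationally good reduction} at $\p$ if, after an unramified extension of the completion at $\p$, it is birational to a smooth projective variety with good reduction (Definition \ref{defgood}). The essentially good reduction of \cite{Tak,FLTZ} is the special case in which this smooth variety is itself irreducible symplectic. By resolution of singularities, any $X$ has birationally good reduction at all but finitely many $\p$.

Two complex projective primitive symplectic varieties have the same \emph{deformation type} if their $\Q$-factorial terminalizations are equivalent under locally trivial deformations. For smooth varieties this is the usual deformation equivalence.

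\begin{theorem}\label{main}
Let $X_0$ be any projective primitive symplectic variety over $\C$. Up to $F$-isomorphism, only finitely many primitive symplectic varieties $X$ over $F$ satisfy the following conditions:
\begin{itemize}
\item $X$ has birationally good reduction at every height $1$ prime of $R$;
\item $X_\C$ has the same deformation type as $X_0$.
\end{itemize}
\end{theorem}

In particular, \cite[Theorem 1.1]{Tak} holds for every $b_2$. No smooth example with $b_2\leq4$ is known, but there are $\Q$-factorial terminal examples with $b_2=3$ and with $b_2=4$ (\cite{FM}, \cite{Men}, \cite{DKPW}).

For geometric isomorphism classes, weaker hypotheses suffice.

\begin{theorem}\label{maincoh}
Fix a deformation type and an integer $e\geq1$. In each of the following cases, the primitive symplectic varieties $X$ of this type give only finitely many isomorphism classes of varieties $X_\C$.
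\begin{enumerate}
\item $X$ is defined over $F$, and for every prime $\ell$ the representation $H^2_{\et}(X_{\overline F},\Q_\ell)$ is unramified at all height $1$ primes of $R$ not containing $\ell$.
\item $X$ is defined over an extension of $F$ in $\C$ of degree $\leq e$, and $X_\C$ has Picard number $b_2(X_\C)-2$.
\end{enumerate}
\end{theorem}

For smooth varieties with $b_2\geq5$, compare the cohomological and CM finiteness theorems of \cite{FLTZ}, the second of which extends \cite{OS}. The condition on the Picard number in (2) is automatic when $b_2=3$.

Recent preprints on boundedness \cite{EFGMS} and on the SYZ conjecture (\cite{EM}, \cite{OAI}) allow the deformation type to vary. They are used only in the next statement.

\begin{cor}\label{maincor}
Fix $n$. Up to $F$-isomorphism, there are only finitely many $2n$-dimensional primitive symplectic varieties over $F$ which have birationally good reduction at every height $1$ prime of $R$ and whose deformation type contains a projective variety with a Lagrangian fibration. The last condition holds for every smooth variety whose Beauville--Bogomolov form is isotropic over $\Q$, in particular for every smooth variety with $b_2\geq5$.
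\end{cor}

For smooth varieties with $b_2\geq5$ and essentially good reduction, this already follows by combining those preprints with \cite{FLTZ}. We do not prove the full conjecture of \cite{FLTZ}, in which only the dimension is fixed; see Remark \ref{remopen}.

Let us describe the proof of Theorem \ref{main}. Its general plan is that of \cite{She}, \cite{Tak} and \cite{FLTZ}: one bounds the transcendental lattice, then the degree of a polarization, and finally the twists. Two steps need different arguments.

The first is the bound on polarizations. It rests on a bound for the squares of extremal classes, which was obtained for $b_2\geq5$ by homogeneous dynamics (\cite{AV}, \cite{LMP}). We give a direct proof for all $b_2$. We deform a flop until the ample cones on both sides are wide, and compare an inequality between nef classes on a common resolution with an integrality constraint. Neither the global Torelli theorem nor the cone conjecture is used.

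The second is the case $b_2=3$. Polarized varieties are then rigid, so the deformation argument which makes the Kuga--Satake construction compatible with Galois actions is not available. Instead, we show that the transcendental part of $H^2$ is given by a Hecke character, in the spirit of Livn\'e \cite{Liv}, and bound its discriminant by class field theory.

The paper is organized as follows. Section \ref{secmoduli} collects facts on primitive symplectic varieties and their families. Section \ref{secwalls} bounds extremal classes and polarizations. Section \ref{sectrans} treats transcendental lattices, and Section \ref{sectwists} treats twists. We prove Theorems \ref{main} and \ref{maincoh} in Section \ref{secproof}, and Corollary \ref{maincor} in Section \ref{secremarks}.

\section{Families of primitive symplectic varieties}\label{secmoduli}

\begin{definition}\label{defpsv}
A \emph{primitive symplectic variety} over a field of characteristic $0$ is a geometrically integral normal projective variety $X$ such that $H^1(X,\oo_X)=0$ and $H^0(X^{\mathrm{reg}},\Omega^2)$ is spanned by a symplectic form which extends to a resolution.
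\end{definition}

The same definition applies to normal compact K\"ahler spaces. These will occur only as deformations; otherwise all varieties are projective. In this section and the next we work over $\C$. We put $\dim X=2n$ and
\[
\Lambda_X:=H^2(X,\Z(1))/\text{torsion}.
\]

\begin{prop}[{\cite[Sections 3--6]{BL}}]\label{facts}
Let $X$ be a primitive symplectic variety.
\begin{enumerate}
\item $X$ has canonical, hence rational, singularities, $K_X\sim0$, and $H^0(X,T_X)=0$.
\item $\Lambda_X$ is a pure Hodge structure of K3 type. It carries the Beauville--Bogomolov pairing $(\ ,\ )$, which is integral, primitive and of signature $(3,b_2-3)$. The form $q(x)=(x,x)$ is positive on ample classes, and $\int_X x^{2n}=c\,q(x)^n$ for a constant $c>0$. The lattice and the constant are invariant under locally trivial deformations.
\item Small locally trivial deformations of $X$ are primitive symplectic K\"ahler spaces. Their Kuranishi space is smooth, and the period map is a local isomorphism. A line bundle deforms along the locus where its class stays Hodge. A fiber with a line bundle of positive square is projective.
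\item If $\phi\colon X\to Y$ is a birational morphism of primitive symplectic varieties, then $\Lambda_{X,\Q}=\phi^*\Lambda_{Y,\Q}\oplus K_\phi$ orthogonally, where $K_\phi$ is negative definite and consists of Hodge classes.
\item Birational $\Q$-factorial terminal primitive symplectic varieties are equivalent under locally trivial deformations.
\end{enumerate}
\end{prop}

We write $\NS(X)\subset\Lambda_X$ for the lattice of Hodge classes, which are the classes of line bundles, and $T(X)=\NS(X)^\perp$. The component of $\{q>0\}\subset\NS(X)_\R$ containing the ample cone is denoted by $\Pos(X)$. We regard classes of curves as Hodge classes in the dual lattice $\Lambda_X^\vee\subset\Lambda_{X,\Q}$. By the relative base point free theorem, $K_\phi$ is spanned by the contracted curves.

By \cite{BCHM}, $X$ has a $\Q$-factorial terminalization $\tau\colon\widetilde X\to X$, which is again primitive symplectic. By Proposition \ref{facts}(5), the locally trivial deformation class of $\widetilde X$ depends only on $X$. This is the deformation type of $X$.

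The sublattice $\Lambda_X\subset\Lambda_{\widetilde X}$ is primitive. Indeed, let $f\colon W\to X$ be a resolution factoring through $\widetilde X$. Its fibers are simply connected \cite{Taka}, so $R^1f_*\Z=0$ and $R^2f_*\Z$ is torsion-free. Hence $H^2(X,\Z)\to H^2(W,\Z)$ is injective with torsion-free cokernel, and the same holds for $\widetilde X$. From now on we give $\Lambda_X$ the pairing restricted from $\Lambda_{\widetilde X}$. Then
\[
\Lambda_X=\Lambda_{\widetilde X}\cap K_\tau^\perp,\qquad T(X)=T(\widetilde X).
\]

\begin{lemma}\label{big}
Every class in $\Pos(X)$ is big.
\end{lemma}

\begin{proof}
It suffices to treat the class of a line bundle $M$. A very general small locally trivial deformation of $(X,M)$ is projective of Picard number $1$, so $M$ or $M^{-1}$ becomes ample. By semicontinuity, $M$ or $M^{-1}$ is big on $X$. Since $M\cdot h^{2n-1}>0$ for $h$ ample, $M$ is big.
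\end{proof}

\begin{lemma}\label{family}
Let $X$ be $\Q$-factorial and terminal, embedded by a complete linear system with hyperplane class $h$. The point $[X]$ of the Hilbert scheme has a smooth connected Zariski open neighborhood $S$, with universal family $f$, such that:
\begin{enumerate}
\item $R^2f_*\Z(1)$ is a local system, and the orthogonal complement $\V$ of $h$ in its torsion-free quotient is a polarized variation of Hodge structure;
\item in an analytic neighborhood of $[X]$, the fibers of $f$ are primitive symplectic, the period map of $\V$ is a submersion, and its fiber through $[X]$ lies in the $\PGL$-orbit of $[X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H^1(X,\oo(1))=0$, the germ of the Hilbert scheme is smooth over the deformation space of $(X,\oo(1))$, and the central fiber is the germ of the orbit. All flat deformations of $X$ are locally trivial \cite[Main Theorem]{Nam}. Thus (2) follows from Proposition \ref{facts}(3).

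By local triviality, the constructible sheaf $R^2f_*\Z(1)$ is locally constant near $[X]$, and the functorial resolution of the total space is smooth over the base near $[X]$. Both properties then hold on a Zariski neighborhood $S$. There $R^2f_*\Q(1)$ is a subvariation of the second cohomology of a smooth projective family. The monodromy preserves $q^n$ and $h$, hence $q$. The form $q$ polarizes $\V$ (up to the usual sign) near $[X]$, hence on all of $S$.
\end{proof}

In Sections \ref{secwalls}--\ref{secproof} we fix a deformation type $\DD$. We write $\Lambda$ and $c$ for the lattice and the constant of its $\Q$-factorial terminal members, and put $\delta=|\disc\Lambda|$.

\section{Extremal contractions and bounded polarizations}\label{secwalls}

We use the cone and contraction theorems for klt pairs $(X,\Delta)$ with real coefficients, including Kawamata's bound: every $(K_X+\Delta)$-negative extremal ray contains a curve $C$ with $-(K_X+\Delta)\cdot C\leq2\dim X$ (\cite{Kaw}, \cite[Theorem 1.1]{Fuj}).

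\begin{prop}\label{walls}
There is a constant $B_0$, depending only on $\DD$, with the following property. Let $X$ be $\Q$-factorial and terminal of type $\DD$, let $\phi\colon X\to Y$ be a birational contraction of an extremal ray, and let $z$ generate $K_\phi\cap\Lambda_X$. Then $-q(z)\leq B_0$.
\end{prop}

\begin{proof}
Put $m=-q(z)$ and $U=\Lambda_{Y,\Q}=z^\perp$. Note that $Y$ is primitive symplectic, so $\dim U\geq3$. Choose the sign of $z$ so that it is $\phi$-ample. Since $z$ is primitive, the ideal $(z,\Lambda_X)$ contains $\delta$.

If $\phi$ contracts a divisor, the class of this divisor is proportional to $z$. The reflection in a prime exceptional divisor on a terminal projective primitive symplectic variety preserves $\Lambda_X$ \cite[Theorem 1.6(2)]{LMP}; this result has no assumption on $b_2$. Hence $m$ divides $2\delta$. From now on, we assume that $\phi$ is small.

A Weil divisor $D$ on a $\Q$-factorial terminal variety of type $\DD$ satisfies
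\[
c\,q(x)^{n-1}(D,x)=D\cdot x^{2n-1}\in\Z\qquad(x\in\Lambda).
\]
Letting $x$ run over a rational basis of non-isotropic integral vectors, we find an integer $\kappa>0$, depending only on $\DD$, such that $\kappa[D]\in\Lambda$ for every such $D$.

\smallskip
\emph{Step 1: the flop.}
Let $M$ be a Cartier divisor of class $z$, and let $\phi^+\colon X^+\to Y$ be the flop of $\phi$ \cite{BCHM}. Then $X^+$ is $\Q$-factorial and terminal of type $\DD$, and the strict transform $M^+$ of $-M$ is $\phi^+$-ample. Put $z^+=[M^+]\in\Lambda_{X^+,\Q}$.

Since $X$ and $X^+$ have the same constant $c$, they induce the same form on $U$. For $x\in U$ we have $M^+\cdot x^{2n-1}=-M\cdot x^{2n-1}=0$, so $z^+\perp U$. Both contractions are isomorphisms outside a subset of $Y$ of dimension $\leq2n-3$, which a general complete intersection surface avoids. Thus $M^2\cdot A^{2n-2}=(M^+)^2\cdot A^{2n-2}$ for $A$ ample on $Y$, and so $q(z^+)=-m$. We claim that
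\begin{equation}\label{eqint}
\frac{\kappa\delta}{m}z\in\Lambda_X+U,\qquad \frac{\kappa\delta}{m}z^+\in\Lambda_{X^+}+U.
\end{equation}
A vector $x\in\Lambda_X$ with $(x,z)=-\delta$ is congruent to $(\delta/m)z$ modulo $U$, which gives the first inclusion. Write $z^+=bz_0$ with $z_0\in\Lambda_{X^+}$ primitive. In the same way, $(b\delta/m)z^+\in\Lambda_{X^+}+U$. The strict transform of a divisor of class $z_0$ has class $-z/b$, so $\kappa/b\in\Z$. This gives the second inclusion.

Let $\Gamma$ be the normalized graph of $X\dashrightarrow X^+$, and $W$ its functorial resolution. Denote the projections from $W$ to $X$, $X^+$, $Y$ by $p$, $p^+$, $\pi$. We omit pullbacks of cohomology classes from the notation. Put
\[
E=-p^*M-(p^+)^*M^+.
\]
This $\Q$-divisor is $\pi$-exceptional, and $-E$ is the pullback of a divisor on $\Gamma$ which is ample over $Y$. So $E\neq0$, and $E$ is effective by the negativity lemma. Put $V=\pi(\Supp E)$, $d=\dim V$ and $k=2n-d$. We have $k\geq3$. Since $H^{2d+2}(V,\Q)=0$,
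\begin{equation}\label{eqvan}
x_0x_1\cdots x_d\cdot[E]=0\qquad(x_0,\dots,x_d\in U).
\end{equation}
Consider the polynomial
\[
P(x)=\int_Wx^d\cdot E\cdot(-E)^{k-1}\qquad(x\in U).
\]
It is positive on ample classes of $Y$. Indeed, we may compute it on $\Gamma$. The components of $E$ with $d$-dimensional image contribute positively, because $-E$ is ample on their fibers, and the other components contribute zero.

The class $\kappa[E]$ is integral. By \eqref{eqint}, the class $-(\kappa\delta/m)[E]$ is integral modulo $U$. Together with \eqref{eqvan}, this shows that
\begin{equation}\label{eqP}
\kappa\,(\kappa\delta/m)^{k-1}P(x)\in\Z\qquad(x\in\Lambda_X\cap U).
\end{equation}

\smallskip
\emph{Step 2: deformation of the flop.}
Let $S$ be a small polydisc in the locally trivial Kuranishi space of $Y$. We identify it with an open set of oriented positive planes in $U_\R$. The whole diagram of Step 1 deforms over $S$, trivially locally on $Y$ (cf.\ \cite[Corollary 2.29]{BGL}). To see this, glue the Kuranishi family from products, by families of local isomorphisms which are the identity at $0\in S$. Along the rays of $S$, these are flows of time-dependent holomorphic vector fields. Local vector fields on $Y$ lift to $X$ and $X^+$, because the contractions are small and tangent sheaves are reflexive. Hence the gluing maps lift uniquely to $X$ and $X^+$, and then to $\Gamma$ and $W$ by functoriality.

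Denote the fibers over $u\in S$ by $Y_u$, $X_u$, $X_u^+$, $W_u$, and identify their cohomology with that of the central fibers. After shrinking $S$, we have K\"ahler forms $\omega_u$ on $W_u$ depending continuously on $u$. By local triviality, $z$ and $z^+$ remain positive on the curves contracted to $Y_u$.

The classes $z$ and $z^+$ are orthogonal to $U$, so $[E]=-z-z^+$ is a Hodge class on every $W_u$. Hence $P$ is invariant under the rotations of every plane $u\in S$. The generators $x\wedge y$ of these rotations span $\bigwedge^2U_\R=\mathfrak{so}(U_\R)$, since $S$ is open. Therefore $d$ is even and $P=\theta q^{d/2}$ for some $\theta>0$.

Let $g$ be the greatest common divisor of the values of $q$ on $\Lambda_X\cap U$. The pairing on this lattice takes values in $\frac g2\Z$. Extend a basis of it by one vector to a basis of $\Lambda_X$. Every term of the Gram determinant then contains an entry in $\frac g2\Z$, so $g$ divides $2\delta$. By \eqref{eqP}, we obtain
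\begin{equation}\label{eqlower}
\theta\geq\kappa^{-1}(2\delta)^{-d/2}\Bigl(\frac{m}{\kappa\delta}\Bigr)^{k-1}.
\end{equation}

\smallskip
\emph{Step 3: widening the ample cones.}
Let $A_0$ be a real ample class on $Y$ with $q(A_0)=1$. Choose pairwise distinct $A_i\in U_\R$ which converge to $A_0$, span rational lines, and satisfy $q(A_i)=1$. Choose very general planes $u_i\subset A_i^\perp$ converging to $0\in S$. (If $\dim U=3$, then $u_i=A_i^\perp$.) By Proposition \ref{facts}(3), the spaces $Y_{u_i}$, $X_{u_i}$, $X_{u_i}^+$ are projective, and
\[
\NS(Y_{u_i})_\R=\R A_i,\qquad\NS(X_{u_i})_\R=\R A_i\oplus\R z.
\]
For large $i$ we have $\int A_i\,\omega_{u_i}^{2n-1}>0$, so $A_i$ is ample on $Y_{u_i}$.

Put $t=1/(2\sqrt m)$. We claim that $A_i+tz$ is nef on $X_{u_i}$ for all large $i$. The class $D_i=A_i+\frac32tz$ has square $7/16$ and lies in $\Pos(X_{u_i})$. By Lemma \ref{big}, it is the class of an effective $\R$-Cartier divisor $\Delta_i$. The masses $\int D_i\,\omega_{u_i}^{2n-1}$ are bounded. By Lelong's inequality, the multiplicities of the pullback of $\Delta_i$ at all points of $W_{u_i}$ are bounded independently of $i$. An effective divisor with all multiplicities less than $1$ on a manifold is klt, and $X_{u_i}$ has canonical singularities. Hence there is $\varepsilon>0$, independent of $i$, such that $(X_{u_i},\varepsilon\Delta_i)$ is klt.

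Suppose that $A_i+tz$ is negative on an extremal ray for infinitely many $i$. As $A_i$ is nef, $z$ and $D_i$ are negative on this ray. It therefore contains a curve $C_i$ with
\[
-(A_i+tz)\cdot C_i-\tfrac12t\,z\cdot C_i=-D_i\cdot C_i\leq4n/\varepsilon.
\]
Both terms on the left are positive, so $A_i\cdot C_i$ and $z\cdot C_i$ are bounded. The classes $[C_i]\in\R A_i\oplus\R z$ are thus bounded vectors of the fixed lattice $\Lambda_X^\vee$, and one class occurs infinitely often. It lies in $\R z$, since the lines $\R A_i$ are distinct for large $i$. Then $A_i\cdot C_i=0$, so $C_i$ is contracted to $Y_{u_i}$. This contradicts $z\cdot C_i<0$ and proves the claim. The same argument shows that $A_i+tz^+$ is nef on $X_{u_i}^+$ for all large $i$.

\smallskip
\emph{Step 4: conclusion.}
Take $i$ large and put $A=A_i$. On $W_{u_i}$, the classes $A$ and
\[
\tfrac12(A+tz)+\tfrac12(A+tz^+)=A-\tfrac t2E
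\]
are nef. By \eqref{eqvan},
\[
0\leq\int_W A^d\bigl(A-\tfrac t2E\bigr)^k=c-(t/2)^k\theta.
\]
Thus $\theta\leq c\,4^km^{k/2}$. With \eqref{eqlower}, this gives
\[
m^{k/2-1}\leq c\,4^k\kappa\,(2\delta)^{d/2}(\kappa\delta)^{k-1}.
\]
Since $3\leq k\leq2n$, the integer $m$ is bounded in terms of $\DD$.
\end{proof}

\begin{cor}\label{wallcor}
There is a constant $B$, depending only on $\DD$, such that every $X$ of type $\DD$ has the following properties.
\begin{enumerate}
\item $|\disc\Lambda_X|\leq B$.
\item If $x\in\Pos(X)$ is nef but not ample, then $x$ is orthogonal to some $w\in\NS(X)$ which is positive on ample classes and satisfies $q(w)\geq-B$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $x\in\Pos(\widetilde X)$ be nef. By Lemma \ref{big}, $x$ is the sum of an ample class and the class of an effective divisor $\Delta$. The face $\NE(\widetilde X)\cap x^\perp$ is $\Delta$-negative. By the cone theorem for a small multiple of $\Delta$, it is spanned by finitely many extremal rays, whose contractions are birational. By Proposition \ref{walls}, it is spanned by integral vectors $y$ with $-B_0\leq q(y)<0$.

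If $x$ is the pullback of an ample class of $X$, these vectors span the negative definite space $K_\tau$. So $K_\tau\cap\Lambda_{\widetilde X}$ has bounded discriminant by Hadamard's inequality. The same then holds for its orthogonal complement $\Lambda_X$, which proves (1).

If $x$ is as in (2), Kleiman's criterion and the cone theorem on $X$ show in the same way that $x$ vanishes on a curve of $X$. Hence one of the vectors $y$ is not in $K_\tau$. Its orthogonal projection to $\Lambda_{X,\Q}$ is a Hodge class in $\Lambda_X^\vee$. It is orthogonal to $x$, positive on ample classes, and of square $\geq q(y)$. Multiplying it by $|\disc\Lambda_X|$, we obtain $w$.
\end{proof}

The next lemma is the reduction argument of Sterk and of Markman--Yoshioka \cite{MY}.

\begin{lemma}\label{chambers}
Let $N$ be a lattice of signature $(1,r)$, let $\Pos$ be a component of its positive cone, and let $B>0$. The hyperplanes $w^\perp$, for $0\neq w\in N^\vee$ with $q(w)\geq-B$, are locally finite in $\Pos$. They cut $\Pos$ into chambers which form finitely many orbits under the isometries of $N$ preserving $\Pos$.
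\end{lemma}

\begin{proof}
By reduction theory \cite[Chapter II]{AMRT}, the translates of one rational polyhedral cone in $\overline{\Pos}$ cover $\Pos$. So it suffices to show that only finitely many $w^\perp$ meet the interior of a given rational polyhedral cone $\Pi\subset\overline{\Pos}$. Fix integral generators of $\Pi$. For such a $w$, two generators $x,y$ give positive integers $a=(w,x)$ and $b=-(w,y)$. The projection $w'$ of $w$ to the hyperbolic plane $\R x+\R y$ satisfies
\[
-B\leq q(w')=-\frac{a^2q(y)+2ab\,(x,y)+b^2q(x)}{(x,y)^2-q(x)q(y)}\leq-\frac{2ab}{(x,y)}.
\]
This bounds $a$ and $b$. The vector $w-w'$ lies in a negative definite space and has square $\geq-B$. Hence $w$ is bounded.
\end{proof}

By a \emph{Hodge lattice} we mean a lattice with a Hodge structure, taken up to Hodge isometry.

\begin{prop}\label{geomfin}
Fix a Hodge lattice $T$, and let $X$ range over the varieties of type $\DD$ with $T(X)\simeq T$.
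\begin{enumerate}
\item There is a constant $d$ such that every finite subgroup $G\subset\mathrm O(\NS(X))$ which fixes an ample class also fixes an ample class $\lambda\in\NS(X)$ with $q(\lambda)\leq d$.
\item For every $d$, there are only finitely many isomorphism classes of pairs $(X,\lambda)$ with $\lambda\in\NS(X)$ ample and $q(\lambda)\leq d$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $|\disc\NS(X)|\leq B|\disc T|$, and $|G|$ is bounded by Minkowski's theorem. Put $N=\NS(X)^G$. Since $|G|\NS(X)\subset N\oplus N^\perp$, the discriminant of $N$ is bounded. So $N$ lies in finitely many isometry classes.

A vector $w$ as in Corollary \ref{wallcor}(2) projects to a nonzero vector of $N^\vee$, because $N$ contains an ample class. The projection has square $\geq-B$, because $N^\perp\subset\NS(X)$ is negative definite. Hence a chamber of Lemma \ref{chambers} which meets the ample cone is contained in it. Choosing an integral vector in one chamber of each orbit, for each $N$, we obtain $d$.

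(2) First suppose that $X$ is $\Q$-factorial and terminal. By effective base point freeness \cite{Kol} and vanishing, a fixed multiple $h$ of $\lambda$ is very ample. So our varieties, embedded by complete linear systems, form a subset $\Sigma$ of a finite union of Hilbert schemes. It is covered by finitely many open sets $S$ as in Lemma \ref{family}.

The Hodge lattice $h^\perp\subset\Lambda_X$ is an overlattice of $T\oplus(\NS(X)\cap h^\perp)$, and the second summand has bounded discriminant. Thus $h^\perp$ has finitely many possibilities, and $\Sigma\cap S$ lies in finitely many fibers of the global period map of $\V$. These fibers are algebraic by Borel's theorem \cite{Bor}. Let $Z$ be an irreducible component of one of them, and $s\in Z\cap\Sigma$. By Lemma \ref{family}(2), applied at $s$, the orbit of $s$ contains an analytic neighborhood of $s$ in $Z$. It therefore contains a dense Zariski open subset of $Z$. So $Z\cap\Sigma$ lies in a single orbit, and the finiteness follows.

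In general, $\lambda$ is a nef class of bounded positive square on $\widetilde X$. The lattice $\NS(\widetilde X)$ lies in finitely many isometry classes. In each of them, the vectors of bounded positive square form finitely many orbits, and each such vector lies in the closure of finitely many chambers. One of the chambers adjacent to $\lambda$ is contained in the ample cone of $\widetilde X$. Hence $\widetilde X$ has an integral ample class $h$ with $q(h)$ and $(h,\lambda)$ bounded. By the first case, there are finitely many pairs $(\widetilde X,h)$. On each of them there are finitely many choices of $\lambda$, since $h^\perp\cap\NS(\widetilde X)$ is definite. Finally, $(\widetilde X,\lambda)$ determines $(X,\lambda)$.
\end{proof}

\section{Finiteness of transcendental lattices}\label{sectrans}

For $X$ over $F$, we write $\Lambda_X$, $\NS(X)$, $T(X)$ for the lattices of $X_\C$. The group $G_F=\Gal(\overline F/F)$ acts on $\Lambda_X\otimes\hZ$ through \'etale cohomology. It preserves $q^n$ and an ample class, hence it preserves $q$. It acts on $\NS(X)$ through a finite group, whose order is bounded in terms of $\DD$.

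\begin{prop}\label{transfin}
In each of the two cases of Theorem \ref{maincoh}, only finitely many Hodge lattices $T(X)$ occur.
\end{prop}

We first treat lattices of rank $2$.

\begin{lemma}\label{hecke}
Let $K$ be a number field, $T$ a positive definite lattice of rank $2$, and $(\rho_\ell)_\ell\colon G_K\to\mathrm O(T\otimes\hZ)$ a continuous homomorphism. Assume the following.
\begin{enumerate}
\item For all places $v$ outside a finite set and all $\ell$ prime to $v$, $\rho_\ell$ is unramified at $v$. The characteristic polynomial of Frobenius is rational and independent of $\ell$, and its roots have absolute value $1$.
\item At every place above $\ell$, $\rho_\ell$ is Hodge--Tate with weights $1$ and $-1$.
\end{enumerate}
Then the order of $(T\otimes\Q/\Z)^{G_K}$ is bounded in terms of $[K:\Q]$ alone.
\end{lemma}

\begin{proof}
The group $\mathrm{SO}(T_\Q)$ is the norm one torus of $E=\Q(\sqrt{-\disc T})$. By Chebotarev's theorem, $\det\rho_\ell$ is independent of $\ell$. After an extension of degree at most $4$, we may assume that it is trivial and that $E\subset K$. Put $e=[K:E]$.

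Each $\rho_\ell$ is now abelian and semisimple. A Hodge--Tate character of $G_K$ comes from an algebraic Hecke character \cite[Chapter III and its Appendix]{Ser}. Apply this for one $\ell$, and use (1) for the others. We obtain an algebraic Hecke character $\chi$ of $K$ such that every $\rho_\ell\otimes\overline\Q_\ell$ corresponds to $\chi\oplus\chi^{-1}$. For a suitable modulus $\mathfrak m$,
\[
\chi(a\oo_K)=\prod_{\tau\colon K\to\C}\tau(a)^{n_\tau}\qquad(a\equiv1\bmod\mathfrak m),
\]
where $n_\tau=\pm1$ by (2). We take $\mathfrak m$ divisible by the exceptional places in (1).

For $v\nmid\mathfrak m$, the Frobenius polynomial at $v$ splits over $\Q_\ell$ for almost all $\ell$ which split in $E$. Hence $\chi$ takes values in $E$. It follows that $(n_\tau)$ is invariant under $\Aut(\C/E)$, so $n_\tau$ depends only on $\tau|_E$. Moreover, $n_{\overline\tau}=-n_\tau$ because $|\chi|=1$. Replacing $\chi$ by its inverse if necessary, we get
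\begin{equation}\label{eqhecke}
\chi(a\oo_K)=N_{K/E}(a)\big/\overline{N_{K/E}(a)}\qquad(a\equiv1\bmod\mathfrak m).
\end{equation}

Every ideal $\mathfrak a$ of $K$ prime to $\mathfrak m$ has a power to which \eqref{eqhecke} applies. Thus $\chi(\mathfrak a)$ generates $N_{K/E}\mathfrak a/\overline{N_{K/E}\mathfrak a}$, and the class of $N_{K/E}\mathfrak a$ is killed by $2$. These classes form a subgroup of index at most $e$ in the class group of $E$. By genus theory, $h_E\leq e\,2^s$, where $s$ is the number of primes ramified in $E$. By Siegel's lower bound for $h_E$, only finitely many fields $E$ occur.

Suppose that $T\otimes\Q/\Z$ has an invariant element of prime power order $\ell^j$. Then $\ell^j$ divides $\det(1-\rho_\ell(\gamma))$ for all $\gamma\in G_K$. Let $a\in\oo_E$ be prime to $\ell\mathfrak m$. By \eqref{eqhecke}, $\chi(a\oo_K)$ is $(a/\overline a)^e$ times a root of unity in $E$, whose order divides $12$. Taking for $\gamma$ the Artin symbol of $a^{12}\oo_K$, we see that $\ell^j$ divides
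\[
\nu(a):=N_{E/\Q}(a^{12e}-\overline a^{\,12e}).
\]
This condition depends only on $a$ modulo $\ell^j$. So it holds for all $a$ prime to $\ell$, whatever $\mathfrak m$ is. Choose $a_1,a_2\in\oo_E$, depending only on $E$, with coprime norms and such that neither $a_i/\overline a_i$ is a root of unity. Then the group of invariants is killed by $\nu(a_1)\nu(a_2)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfin} when $\rk T(X)=2$]
We prove case (2), which includes the rank $2$ part of case (1). Let $X$ be defined over an extension $F_1$ of $F$ of bounded degree. After a further extension of bounded degree, $G_{F_1}$ acts trivially on $\NS(X)$. The group $\Lambda_X/(\NS(X)\oplus T(X))$ embeds equivariantly both in $\NS(X)\otimes\Q/\Z$ and in $T(X)\otimes\Q/\Z$. It therefore embeds in $(T(X)\otimes\Q/\Z)^{G_{F_1}}$.

Let $W$ be a resolution of $X$. Since $h^{2,0}(W)=1$,
\[
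H^2_{\et}(W_{\overline F},\Q_\ell(1))=T(X)_{\Q_\ell}\oplus\NS(W_{\overline F})_{\Q_\ell}.
\]
Spread $W$ out to a smooth projective family over a smooth $\Q$-variety $S$ with function field $F_1$. The field $F_1$ has bounded degree over a fixed purely transcendental extension of $\Q$. Hence $S$ has a closed point whose residue field $K$ has bounded degree. The Galois actions above factor through $\pi_1(S)$, and we restrict them to $G_K$. The second summand comes from a rational representation with finite image. By the Weil conjectures and the Hodge--Tate decomposition for the fiber over $K$, the lattice $T(X)$ satisfies the hypotheses of Lemma \ref{hecke}.

So $\NS(X)\oplus T(X)$ has bounded index in $\Lambda_X$. By Corollary \ref{wallcor}(1), $\disc T(X)$ is bounded. This leaves finitely many lattices, and each carries two Hodge structures of K3 type.
\end{proof}

In higher rank we use the Kuga--Satake construction. The next two lemmas adapt arguments of Deligne \cite{Del72} and Andr\'e \cite{And} to singular varieties. For $\gamma\in\Aut(\C)$, we write $\gamma_*$ for the isomorphism from the \'etale cohomology or Tate module of a complex variety to that of its conjugate. It preserves divisor classes, so it maps $T(X)\otimes\A_f$ onto $T(X^\gamma)\otimes\A_f$.

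\begin{lemma}\label{absolute}
Let $X$ be a complex primitive symplectic variety with $\rk T(X)\geq3$, let $A$ be a complex abelian variety, and let $\iota\colon T(X)_\Q\to\End H_1(A,\Q)$ be a morphism of Hodge structures. For every $\gamma\in\Aut(\C)$, the transport of $\iota\otimes\A_f$ by $\gamma_*$ comes from a morphism of Hodge structures $T(X^\gamma)_\Q\to\End H_1(A^\gamma,\Q)$.
\end{lemma}

\begin{proof}
We may replace $X$ by $\widetilde X$. Take $S$ and $\V$ as in Lemma \ref{family}. After replacing $S$ by a connected finite \'etale cover, the Kuga--Satake construction gives an abelian scheme $\mathcal B\to S$ and an embedding of variations
\[
j\colon\V_\Q\to\End H_1(\mathcal B/S,\Q).
\]
The period map, taken at a torsion-free level, is algebraic \cite{Bor} and dominant. So the monodromy group of $\V$ has finite index in the orthogonal group of its fiber. Since $\rk\V\geq3$, the local system $\V_\Q$ is absolutely irreducible by Borel density. This property can be read from $\V\otimes\Q_\ell$, so it also holds for the variation $\V^\gamma$ of the conjugate family over $S^\gamma$.

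Rational positive planes are dense in the period domain. Hence there is a point $t$ near $[X]$ with a nonzero Hodge class $x\in\V_t$. Then $x$ is a divisor class, and $j(x)\in\End(\mathcal B_t)_\Q$. The transported map $j^\gamma$ is a map of local systems with coefficients in $\A_f$. It sends the divisor class $x^\gamma$ to the conjugate endomorphism, which is a rational Hodge class. The monodromy translates of $x^\gamma$ span the fiber, so $j^\gamma$ is rational. By the theorem of the fixed part, the space of maps of local systems $\V^\gamma_\Q\to\End H_1(\mathcal B^\gamma/S^\gamma,\Q)$ is a Hodge structure. Evaluation at $x^\gamma$ is an injective morphism of Hodge structures on it. Hence $j^\gamma$ is a morphism of variations.

This proves the lemma for the restriction of $j$ to $T(X)_\Q$. By semisimplicity, $\iota$ is the composite of this restriction with a morphism of Hodge structures $\End H_1(\mathcal B_{[X]},\Q)\to\End H_1(A,\Q)$. The latter is absolutely Hodge by Deligne's theorem \cite{Del82}.
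\end{proof}

As in \cite{She} and \cite{OS}, we make the construction uniform by means of a unimodular lattice. Fix an even unimodular lattice $L$ of signature $(2,2+8\rk\Lambda)$. Its Clifford algebra $C(L)$, for the quadratic form $(x,x)/2$, is an Azumaya algebra over $\Z$. Since $\mathrm{Br}(\Z)=0$, we may write $C(L)=\End H$ with $H$ free over $\Z$. Let $\iota\colon L\to\End H$ be the inclusion.

A Hodge structure of K3 type on $L$ is an oriented positive plane. An oriented orthonormal basis $e_1,e_2$ of this plane gives a complex structure $e_1e_2$ on $H_\R$. With the usual sign convention, $\iota$ is then a morphism of Hodge structures. The torus $A=H_\R/H$ is a direct factor of the Kuga--Satake variety $C(L)_\R/C(L)$, so it has a polarization whose degree is independent of the plane. The resulting map from the period domain to the Siegel space is injective. The induced map of arithmetic quotients is algebraic \cite{Bor}, and hence has finite fibers. An abelian variety has only finitely many polarizations of a given degree up to automorphisms \cite{NN}. Consequently,
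\begin{equation}\label{eqKS}
\text{$A$ determines the Hodge lattice $L$ up to finitely many choices.}
\end{equation}

For a lattice $N$, let $N[2]$ denote $N$ with the pairing doubled. For $X$ of type $\DD$, choose a primitive embedding $T(X)[2]\subset L$ \cite[Corollary 1.12.3]{Nik}. It gives a Hodge structure on $L$, and we denote the associated abelian variety by $A_X$.

\begin{lemma}\label{descent}
Assume that $3\in R^\times$. Let $X$ be as in Theorem \ref{maincoh}(1), with $\rk T(X)\geq3$. Assume that $G_F$ acts trivially on $\NS(X)$ and on the discriminant group of $\Lambda_X[2]$. Then there is an extension $F'/F$, of degree at most $|\GL(H/3H)|$ and unramified at all height $1$ primes of $R$, over which $A_X$ has a model with good reduction at all primes above them.
\end{lemma}

\begin{proof}
Put $A=A_X$ and $T=T(X)$. The projection $\Lambda_X[2]^\vee\to T[2]^\vee$ is surjective, so our assumptions imply that $G_F$ acts trivially on the discriminant group of $T[2]$. Hence the action on $T\otimes\hZ$ extends to an action $\rho$ on $L\otimes\hZ$ which is trivial on $T^\perp$.

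For $\gamma\in\Aut(\C/F)$, define
\[
\iota^\gamma\colon L\otimes\hZ\to\End H_1(A^\gamma,\hZ),\qquad\iota^\gamma(x)=\gamma_*\,\iota(\rho(\gamma)^{-1}x)\,\gamma_*^{-1}.
\]
This map is rational and is a morphism of Hodge structures. On $T$, this follows from Lemma \ref{absolute}. On $T^\perp$, it holds because $\iota(T^\perp)\subset\End(A)$. Since $\iota^\gamma$ induces an isomorphism of algebras over $\hZ$, it induces an isomorphism of algebras and of Hodge structures $C(L)\simeq\End H_1(A^\gamma,\Z)$. By Morita equivalence, the maps $H_1(A^\gamma,\Z)\to H$ which intertwine $\iota^\gamma$ and $\iota$ form a group of rank $1$, generated by an isomorphism. This group is a Hodge substructure of weight $0$. So its generator is an isomorphism $A^\gamma\to A$ of abelian varieties.

In other words, $\gamma$ lifts to a semilinear automorphism of $A$ whose action $r$ on $H\otimes\hZ$ satisfies
\[
r\,\iota(x)\,r^{-1}=\iota(\rho(\gamma)x)\qquad(x\in L).
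\]
The lift is unique up to sign, so these lifts form an extension of $\Aut(\C/F)$ by $\{\pm1\}$. Moreover, $\det r$ is the value at $\gamma$ of the $(\dim A)$-th power of the cyclotomic character. The homomorphism
\[
\GL(H\otimes\Z_3)/\{\pm1\}\to\PGL(H\otimes\Z_3)\times\Z_3^\times
\]
given by projection and determinant is a closed embedding. Therefore the $3$-adic component $r_3$, taken up to sign, defines a continuous homomorphism on $G_F$, and this homomorphism is unramified at all height $1$ primes. Let $F'$ be the field cut out by its reduction modulo $3$. Over $\Aut(\C/F')$, the lifts with $r_3\equiv1\bmod3$ split the extension. They form a descent datum on $A$.

By Weil's criterion \cite[Theorem 1.1]{Mil}, this datum is effective if it comes from a model over some finitely generated extension of $F'$. Take a model of $A$ over a finitely generated field $k\supset F'$ with rational $3$-torsion. The maps $\iota^\gamma$, for $\gamma\in\Aut(\C/k)$, form an orbit of the compact group $G_k$ in $\Hom(L,\End H)\otimes\hZ$. They are rational, so the orbit is countable and hence finite. After a finite extension of $k$, we have $\iota^\gamma=\iota$ for all such $\gamma$. Then this model induces our datum over $k$.

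Thus $A$ descends to $F'$, and $G_{F'}$ acts on its $3$-adic Tate module by $r_3$. On an inertia group we have $r_3=\pm1$ and $r_3\equiv1\bmod3$, so $r_3=1$. The N\'eron--Ogg--Shafarevich criterion gives good reduction.
\end{proof}

We shall use the Hermite--Minkowski theorem in the following form: if $R$ is regular, then $F$ has only finitely many extensions of bounded degree which are unramified at all height $1$ primes. This follows from purity and \cite{HH}.

\begin{proof}[End of the proof of Proposition \ref{transfin}]
It remains to treat case (1) with $\rk T(X)\geq3$. Shrinking $\Spec R$ only enlarges the set of varieties. So we may assume that $R$ is regular and that all primes $\leq\max(3,B)$ are invertible in $R$. The actions on $\NS(X)$ and on the discriminant group of $\Lambda_X[2]$ are then unramified, and their images have bounded order. By Hermite--Minkowski, one finite extension of $F$ makes them trivial for all $X$. We replace $F$ by this extension and $R$ by its normalization, shrinking again if necessary.

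By Lemma \ref{descent} and Hermite--Minkowski, there is one further finite extension over which every $A_X$ has a model with good reduction at all height $1$ primes of the normalization of $R$. Abelian varieties of a fixed dimension with this property are finite in number, by the theorem of Faltings and Zarhin over finitely generated fields \cite[Chapter VI, \S1, Theorem 2]{FW}. By \eqref{eqKS}, only finitely many Hodge lattices $L$ occur. The lattice $T(X)[2]$ is the orthogonal complement of the Hodge classes in $L$, so the proposition follows.
\end{proof}

\section{Finiteness of twists admitting birationally good reduction}\label{sectwists}

We follow \cite[Sections 3 and 4]{Tak}, where the main ideas are credited to Tetsushi Ito. The point to be checked is that the smooth models need not be symplectic.

\begin{definition}\label{defgood}
Let $\p$ be a height $1$ prime of $R$. A primitive symplectic variety $X$ over $F$ has \emph{birationally good reduction} at $\p$ if there are a finite \'etale local extension $\oo$ of $\widehat R_\p$ and a smooth proper algebraic space $\YY$ over $\oo$ whose generic fiber is a projective variety birational to $X_{\Frac\oo}$.
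\end{definition}

\begin{lemma}\label{unram}
If $X$ has birationally good reduction at $\p$ and $\ell\notin\p$, then $H^2_{\et}(X_{\overline F},\Q_\ell)$ is unramified at $\p$.
\end{lemma}

\begin{proof}
We work over $\Frac\oo$, and write $H^2$ for geometric $\ell$-adic cohomology. Let $Y$ be the generic fiber of $\YY$. Choose a smooth projective variety $W$ with birational morphisms $p\colon W\to X$ and $r\colon W\to Y$. By smooth and proper base change, $H^2(Y)$ is unramified. So it suffices to show that $r_*p^*\colon H^2(X)\to H^2(Y)$ is injective.

The kernel of $r_*$ is spanned by the classes of the geometric $r$-exceptional divisors. The volume form of $X$ is regular on $Y$, so it vanishes along these divisors. It has no zeros on $X^{\mathrm{reg}}$, so they are $p$-exceptional. By the negativity lemma, no nonzero combination of $p$-exceptional divisors lies in $p^*H^2(X)$. Since $p^*$ is injective, the lemma follows.
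\end{proof}

The following is a case of the Matsusaka--Mumford theorem \cite{MM}.

\begin{lemma}\label{MMlemma}
Let $\oo$ be a discrete valuation ring with fraction field $K$ of characteristic $0$. Let $\YY$, $\YY'$ be smooth proper algebraic spaces over $\oo$ whose generic fibers are geometrically integral varieties of geometric genus $1$. Then any birational map between the generic fibers identifies the local rings of $\YY$ and $\YY'$ at the generic points $\xi$, $\xi'$ of their special fibers.
\end{lemma}

\begin{proof}
The special fibers are smooth and geometrically connected, hence integral. The points $\xi$, $\xi'$ have codimension $1$, so they lie in the schematic loci. Let $\omega$, $\omega'$ generate the $\oo$-modules of global relative forms of top degree. They do not vanish at $\xi$, $\xi'$. Under the birational map, $\omega'=a\omega$ with $a\in K^\times$. By properness, the map $\YY'\dashrightarrow\YY$ is defined at $\xi'$. So $\omega$ is regular there, and $a^{-1}\in\oo$. By symmetry, $a$ is a unit. Hence the map is \'etale at $\xi'$ and sends $\xi'$ to $\xi$. One of the two discrete valuation rings dominates the other, so they are equal.
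\end{proof}

\begin{prop}\label{twists}
Consider pairs $(X,\lambda)$, where $X$ is a primitive symplectic variety over $F$ with birationally good reduction at every height $1$ prime of $R$, and $\lambda\in\NS(X)^{G_F}$ is ample. Each $\C$-isomorphism class of such pairs contains only finitely many $F$-isomorphism classes.
\end{prop}

\begin{proof}
Fix one pair $(X,\lambda)$. The group $G=\Aut(X_{\overline F},\lambda)$ is finite, since it is of finite type and $H^0(X,T_X)=0$. We may assume that $R$ is regular and $|G|\in R^\times$. Let $(X',\lambda')$ be a second pair in the same $\C$-isomorphism class. The isomorphisms between the two pairs are defined over $\overline F$ and form a $G_F$-set $I$ with $|G|$ elements. We claim that $I$ is unramified at every height $1$ prime $\p$.

Let $K$ be the fraction field of the strict henselization of $\widehat R_\p$. Over this ring we have models $\YY$, $\YY'$ as in Definition \ref{defgood}. Take a finite Galois extension $K'/K$ over which all elements of $I$ are defined. Let $\oo'$ be its valuation ring and $\varpi$ a uniformizer. Let $\mathcal V\subset K'(X)$ and $\mathcal V'\subset K'(X')$ be the local rings at the generic points of the special fibers of $\YY_{\oo'}$ and $\YY'_{\oo'}$.

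Any $\gamma\in\Gal(K'/K)$ preserves $\mathcal V$ and $\mathcal V'$. It acts trivially on their residue fields, because it does so on that of $\oo'$. Any $f\in I$ identifies $\mathcal V$ with $\mathcal V'$ by Lemma \ref{MMlemma}. Hence $g=f^{-1}\circ f^\gamma\in G$ acts $\oo'$-linearly on $\mathcal V$, and trivially on $\mathcal V/\varpi\mathcal V$. If $g\neq1$, write $g=1+\varpi^jD$, where $j\geq1$ and $D$ is an $\oo'$-linear endomorphism of $\mathcal V$ which is nonzero modulo $\varpi$. Then
\[
1=g^{|G|}\equiv1+|G|\varpi^jD\pmod{\varpi^{j+1}},
\]
which is impossible as $|G|$ is a unit. So $f^\gamma=f$, and the claim holds.

By Hermite--Minkowski, all pairs $(X',\lambda')$ become isomorphic to $(X,\lambda)$ over one finite Galois extension $F'/F$. Their $F$-isomorphism classes therefore inject into the finite set $H^1(\Gal(F'/F),\Aut(X_{F'},\lambda))$.
\end{proof}

\section{Proof of the main theorem}\label{secproof}

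\begin{proof}[Proof of Theorem \ref{maincoh}]
By Proposition \ref{transfin}, only finitely many Hodge lattices $T(X)$ occur. By Proposition \ref{geomfin}(1), applied to the trivial group, each $X_\C$ has an integral ample class of bounded square. The finiteness now follows from Proposition \ref{geomfin}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\DD$ be the deformation type of $X_0$. By Lemma \ref{unram}, the varieties $X$ in the statement satisfy the hypothesis of Theorem \ref{maincoh}(1). By Proposition \ref{transfin}, they give finitely many Hodge lattices $T(X)$. The image of $G_F$ in $\mathrm O(\NS(X))$ is finite and fixes an ample class. So Proposition \ref{geomfin}(1) provides an ample class $\lambda\in\NS(X)^{G_F}$ whose square is bounded independently of $X$. By Proposition \ref{geomfin}(2), the pairs $(X,\lambda)$ lie in finitely many $\C$-isomorphism classes. By Proposition \ref{twists}, they lie in finitely many $F$-isomorphism classes.
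\end{proof}

\section{Remarks on varying the deformation type}\label{secremarks}

We use two results from recent preprints. First, projective primitive symplectic varieties of a fixed dimension with a Lagrangian fibration lie in finitely many locally trivial deformation classes \cite[Theorem B]{EFGMS}. Second, on an irreducible symplectic manifold, a power of any nontrivial nef isotropic line bundle defines a Lagrangian fibration (\cite[Theorem 1.2]{EM}; see also \cite{OAI}).

\begin{proof}[Proof of Corollary \ref{maincor}]
By the first result, only finitely many deformation types occur, and Theorem \ref{main} applies to each of them.

Suppose that $X$ is smooth and that $x\in\Lambda_X$ is primitive and isotropic. By Meyer's theorem, such an $x$ exists if $b_2\geq5$. The following argument is standard; compare \cite[Corollary 1.3]{EM}. By the surjectivity of the period map \cite{Huy}, $X_\C$ has a deformation with N\'eron--Severi group $\Z x$. This deformation has no curve of negative square, so its K\"ahler cone is its positive cone \cite{Bou}. Hence one of $\pm x$ is nef, and it defines a Lagrangian fibration by the second result. The fibration persists in the small deformations on which $x$ stays Hodge \cite{Mat}. Some of these are projective, because rational planes are dense among the positive planes in $x^\perp\otimes\R$.
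\end{proof}

\begin{remark}\label{remopen}
Fu, Li, Takamatsu and Zou \cite{FLTZ} conjecture the finiteness of all irreducible symplectic varieties of a given dimension over a number field with good reduction outside a given finite set. Corollary \ref{maincor} leaves out only the smooth varieties whose Beauville--Bogomolov form is anisotropic, and these have $b_2\leq4$. For them, Theorem \ref{main} gives finiteness in each deformation class. Thus the conjecture is reduced to a statement in complex geometry which we do not prove, namely that such deformation classes are finite in number in each dimension.
\end{remark}

\begin{remark}
In Theorem \ref{maincoh}(1), isomorphism over $\C$ cannot be replaced by isomorphism over $F$. Twists of generalized Kummer varieties give counterexamples \cite[Proposition 6.1]{Tak}.
\end{remark}

\end{document}
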